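\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand\N{\mathbb{N}}
\newcommand\HH{\mathcal{H}}
\newcommand\FF{\mathcal{F}}

\title{The asymptotic number of Arf numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give asymptotic formulas for the number of Arf numerical semigroups of a given genus and of a given conductor. Those of genus $g$ outnumber the binary partitions of $g$ by a factor of order $(g/\log g)^{\log_2(C/2)}$, where $C\in(5/2,3]$ is the growth rate of an explicit weighted generating tree. We show that this tree describes the outer part of almost every multiplicity sequence, and we deduce a renewal equation for the generating function.

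In the count by conductor, even values are favored over odd ones by a factor that tends to $C-1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A {\em numerical semigroup} is an additive submonoid $\Lambda$ of $\N_0$ that misses only finitely many non-negative integers. The number of missing integers is its {\em genus}, and the least $c$ with $c+\N_0\subseteq\Lambda$ is its {\em conductor}. One calls $\Lambda$ {\em Arf} if $x+y-z\in\Lambda$ for all $x\ge y\ge z$ in $\Lambda$. These semigroups originate in~\cite{Arf}, and they are in bijection with the multiplicity sequences of curve branches. We study the number $A_g$ of Arf semigroups of genus $g$ and the number $A'_c$ of those of conductor $c$.

Without the Arf condition, the count by genus is asymptotic to a constant times $\phi^g$, where $\phi=(1+\sqrt5)/2$. This was proved by Zhai~\cite{Zhai}, confirming the growth conjectured by Bras-Amor\'os~\cite{B1}. The earlier work on counting Arf semigroups is algorithmic. They are arranged in a binary tree in~\cite{RGGB}. Garc\'{\i}a-S\'anchez, Heredia, Karaka\c{s} and Rosales~\cite{GHKR} compute the first hundred terms of both sequences, and Zito~\cite{Zito} gives another algorithm. The tables in~\cite{GHKR} show that $A_g$ grows slowly, with $A_{100}=40412$, and that $A'_c$ oscillates with the parity of $c$. We know of no asymptotic estimate for either sequence. The purpose of this paper is to find asymptotic formulas for both.

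We use the following standard description, in which the empty sequence corresponds to $\N_0$.

\begin{lemma}[{\cite[Section 2]{GHKR}}]\label{lem:arf}
Arf semigroups are in bijection with the integer sequences $2\le x_1\le\dots\le x_n$ in which each $x_{l+1}$ either equals $x_i+\dots+x_l$ for some $i\le l$, or exceeds $x_1+\dots+x_l$. The conductor is $\sum_l x_l$ and the genus is $\sum_l(x_l-1)$.
\end{lemma}

Two classical families of partitions satisfy this condition once their ones are removed. The first consists of the partitions where each part divides the next~\cite{EL}, which include the partitions into powers of two, called binary. The second consists of those where each part is at least the sum of the preceding ones, which are equinumerous with binary partitions (see~\cite{SS}). Write $\lg=\log_2$. De Bruijn's refinement~\cite{dB} of a theorem of Mahler~\cite{M} implies that the number $b_g$ of binary partitions of $g$ satisfies
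\begin{equation}\label{eq:binary}
b_g\asymp\Psi(g):=\frac{2^{k(k-1)/2}\,g^{1/\ln2}}{\sqrt k},\qquad\text{where }k=\lg\frac{g}{\lg g}.
\end{equation}
We will prove that
$$A_g\sim K\,P(k)\,(C/2)^k\,\Psi(g),$$
where $K>0$ is a constant, $P$ is a positive continuous function of period $1$, and $5/2<C\le3$. The factor $(C/2)^k$ comes from interleaving the operations that build the two families.

In Section~\ref{sec:tree} we record these interleavings in a labeled generating tree, which defines $C$. Labeled generating trees have been used in~\cite{B2,E} to bound the number of all numerical semigroups from both sides. In Section~\ref{sec:exceptional} we show that the sequences not described by our tree are negligible. In Section~\ref{sec:asym} we derive the formulas for $A_g$ and $A'_c$ (Theorems~\ref{thm:genus} and~\ref{thm:conductor}).

Our generating functions will be evaluated at $e^{-t}$, where $t>0$ is sufficiently small, and we always put $k=\lg(1/t)$. Implied constants are absolute, and $\delta$ is a small positive absolute constant.

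\section{A generating tree}\label{sec:tree}

\subsection{Words}

A {\em word} is a sequence $x=(x_1,\dots,x_n)$ with $x_1=1$ and
$$x_l=x_{\kappa(l)}+\dots+x_{l-1}\qquad(2\le l\le n)$$
for some $1\le\kappa(l)<l$. We call $\kappa(l)$ the {\em cut} of the $l$th term, and we say that this term {\em covers} those in positions $\kappa(l),\dots,l-1$. A word and its cuts determine each other. When terms are inserted or deleted, it is understood that the other cuts stay on the same terms and that the values are recomputed. The {\em depth} of a term is the number of terms after it. We write $|x|$ for the sum of $x$, $\ell(x)$ for its length, and $1^Lx$ for $x$ preceded by $L$ ones.

A word is {\em reduced} if it is $(1)$ or if $\kappa(l)=1$ for some $l\ge3$. Every word equals $1^Ly$ for a unique reduced word $y$, its {\em reduced part}. Removing the ones is a bijection from reduced words to the sequences of Lemma~\ref{lem:arf}; the inverse prepends the least number of ones that produces a word. We thus identify Arf semigroups with reduced words. The genus of $y$ is $|y|-\ell(y)$, and its conductor is the sum of its terms greater than $1$.

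The {\em weight} of the $l$th term is defined by $w_l=1+\sum w_{l'}$, where $l'$ runs over the terms that cover it. Adding $1$ to $x_l$ and recomputing the later terms increases the sum by $w_l$. In particular, $w_1=|x|$. Suppose that $x$ consists of a word $v$ followed by $d$ terms with cuts in $v$. Then the term of depth $i<d$ has weight $2^i$. If $r_i$ is the sum of the terms of $v$ that it covers, we get
\begin{equation}\label{eq:top}
|x|=|v|+\sum_{i<d}2^ir_i\le2^d|v|.
\end{equation}

Let $V(b)$ be the number of words with sum at most $2^b$, and let $\gamma=1/\lg\phi<1.45$.

\begin{lemma}\label{lem:words}
\begin{enumerate}
\item Suppose that $\kappa(j)=1$ with $j\ge3$. Let $x'$ be obtained from $x$ by moving the cuts at $j$ to $j-1$ and deleting the $j$th term. Then $|x|\ge2|x'|$.
\item Let $b\ge1$. If $|x|\le2^b$, then at most $\gamma b$ terms of $x$ cover more than one term. Moreover, $\lg V(b)\le\gamma b^2+O(b\lg(2b))$.
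\item A reduced word of genus $g$ has sum at most $3g+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let both positions $j-1$ and $j$ of $x$ correspond to position $j-1$ of $x'$. We claim that for $l\ge j$, every sum $x_i+\dots+x_l$ is at least twice the corresponding sum in $x'$. For $l=j$ this holds because $x_j=x_1+\dots+x_{j-1}\ge2x_{j-1}$. The claim passes from $l$ to $l+1$ because $x_{l+1}$ is one of these sums.

(b) The terms that cover more than one term are those where the value increases. Each new value is at least the sum of the two previous distinct values, so after $i$ increases the value is at least $\phi^i$. Hence $x$ is determined by at most $\gamma b+1$ pairs (value, multiplicity). Each pair has product at most $2^b$, which leaves at most $2^b(1+b)$ choices for it.

(c) A term with cut $1$ in position at least $3$ covers all the ones, so there are at most $g+1$ ones. There are at most $g$ other terms.
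\end{proof}

We define two operations on words $x=(x_1,\dots,x_n)$ with $n\ge2$. The first is
$$Ex=(1,1,2x_1,\dots,2x_n).$$
For the second, suppose that $x$ consists of a word $v$ with $\ell(v)\ge2$ followed by $d\ge0$ terms with cuts in $[2,\ell(v)]$. Then $T_dx$ is obtained by inserting a term with cut $1$ right after $v$. Both $Ex$ and $T_dx$ are reduced, and by~\eqref{eq:top},
\begin{equation}\label{eq:double}
|Ex|=2|x|+2,\qquad|T_dx|=|x|+2^d|v|\ge2|x|.
\end{equation}
The resulting word determines both the operation and $x$. Indeed, let $j$ be its last position with cut $1$. In $Ex$ we have $j=3$ and $\kappa(4)=3$, whereas in $T_dx$ the $j$th term is the inserted one and all later cuts are less than $j$.

\subsection{Patterns}

Consider the generating tree whose labels are finite sets $D\subset\N_0$, with root $(\emptyset)$ at level $0$ and succession rule
$$(D)\longrightarrow(D)\,(D\cup\{d_0\})\,(D\cup\{d_1\})\,(D\cup\{d_2\})\cdots,$$
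where $d_0<d_1<\cdots$ are the elements of $\N_0\setminus D$. We associate these children with the operations $E,T_0,T_1,T_2,\dots$ and with the letters $*,d_0,d_1,d_2,\dots$, respectively. A node at level $n$ is described by its {\em pattern} $h=(h_1,\dots,h_n)$, the sequence of letters on the path from the root. Let $D_i$ be the label at level $i$ of this path, and let $\sigma_i=i-|D_i|$ be the number of stars among $h_1,\dots,h_i$. Define
$$\omega(D)=2^{-|D|}\Big(1+\sum_{d\in D}2^d\Big),\qquad W(h)=\prod_{i=1}^n\frac1{\omega(D_i)},$$
$$\pi_i=2^i\omega(D_i)=2^{\sigma_i}\Big(1+\sum_{d\in D_i}2^d\Big).$$
We have $\omega(D_i)\ge1$, with equality exactly when $D_i$ is an initial segment of $\N_0$. In that case $i$ is called a {\em renewal}. The pattern is {\em closed} if $n$ is a renewal, and {\em primitive} if $n$ is its only positive renewal.

Let $Z_n$, $F_n$ and $Y_n$ be the sums of $W(h)$ over the patterns of length $n$ that are closed, are primitive, and have no positive renewal, respectively. The subtree at a label $\{0,\dots,p-1\}$ is a copy of the whole tree with the letters shifted by $p$, and this identification preserves $\omega$. Thus a pattern factors uniquely into primitive patterns followed by a pattern with no positive renewal, and $W$ is multiplicative. In particular,
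$$\sum_{n\ge0}Z_nz^n=\frac1{1-\sum_{n\ge1}F_nz^n}.$$

\begin{lemma}\label{lem:C}
We have $Y_n\le(12/5)^n$ and $F_n\le(12/5)^n$. The equation
\begin{equation}\label{eq:C}
\sum_{n\ge1}F_nC^{-n}=1
\end{equation}
has a unique positive solution. It satisfies $5/2<C\le3$, and $Z_nC^{-n}$ tends to a positive limit.
\end{lemma}

A rough numerical evaluation, which we neither certify nor use, suggests that $C\approx2.74$.

\begin{proof}
Let $D$ be a label with $\omega=\omega(D)>1$. We show that the sum of $1/\omega(D')$ over its children $D'$ with $\omega(D')>1$ is at most $12/5$. Put $p=|D|$ and $S=\sum_{d\in D,\,d\ge p}2^{d-p}$. The number $r$ of elements of $\{0,\dots,p-1\}\setminus D$ equals the number of ones in the binary expansion of $S$. We have $\omega>S$, and $\omega\ge S+1/2$ if $r=1$. Also,
$$\frac1{\omega(D\cup\{d\})}=\frac2{\omega+2^{d-p}}.$$
When $S=1$, the child with $d<p$ is a renewal, and when $S=2$ it contributes $2/3$. When $S\ge4$ we have $2r+1\le S$. So in the cases $S=1$, $S=2$, $S=3$ and $S\ge4$, the sum is at most
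$$\frac23+\sum_{i\ge1}\frac2{3/2+2^i},\qquad\frac25+\frac23+\frac47+\sum_{i\ge2}\frac2{5/2+2^i},$$
$$\frac53+\sum_{i\ge2}\frac2{3+2^i},\qquad1+\sum_{i\ge0}\frac2{4+2^i},$$
respectively. All four numbers are less than $2.37$. Since $Y_1=\sum_{i\ge1}2/(1+2^i)<2$, the bound on $Y_n$ follows. At most two children of a node are renewals, so $F_n\le2Y_{n-1}$.

Consider the primitive patterns $(*)$ and $(0)$, together with those obtained from $(1,0)$, $(1,2,0)$, $(2,0,1)$ and $(2,1,0)$ by placing stars between the numbers. Their contribution to $\sum F_nz^n$ is
$$2z+\frac{z^2}{\frac32-z}+\frac{z^3}{(\frac32-z)(\frac74-z)}+\frac{z^3}{(\frac52-z)(\frac32-z)}+\frac{z^3}{(\frac52-z)(\frac74-z)},$$
which exceeds $1.03$ at $z=2/5$. As the series converges for $z<5/12$, equation~\eqref{eq:C} has a unique positive solution, and $C>5/2$. The distribution $(F_nC^{-n})_{n\ge1}$ has a finite mean $\mu$, and $F_1>0$. The renewal theorem~\cite[Chapter XIII]{F} gives $Z_nC^{-n}\to1/\mu$.

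Finally, for positive $a_1,\dots,a_p$, the sum of $\prod_{j=1}^p(a_{\tau(1)}+\dots+a_{\tau(j)})^{-1}$ over all permutations $\tau$ is $(a_1\cdots a_p)^{-1}$, by induction on $p$. Taking $a_i=2^{i-1}$, we see that the closed patterns of length $p$ without stars contribute at most $2^p$ to $Z_p$. Inserting stars does not increase $W$, so $Z_n\le\sum_p\binom np2^p=3^n$.
\end{proof}

\subsection{From patterns to words}

Let $h$ be a pattern of length $n\ge1$, with associated operations $X_1,\dots,X_n$. Given a word $x$ with $\ell(x)\ge2$ and $L=(L_1,\dots,L_{n-1})\in\N_0^{n-1}$, put
$$y(h,L,x)=X_1\,1^{L_1}X_2\,1^{L_2}\cdots1^{L_{n-1}}X_n\,x,$$
read from right to left, provided that all the operations are defined. For fixed $n$, this word determines $h$, $L$ and $x$, since we can alternately undo an operation and pass to the reduced part. By the succession rule, if $h_i\ne*$, then the term inserted by $X_i$ has depth $h_i$ in $y(h,L,x)$.

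\begin{lemma}\label{lem:linear}
Whenever $y=y(h,L,x)$ is defined, we have
$$|y|=2^n|x|+\sum_{i=1}^{n-1}\pi_iL_i+\Delta,\qquad\ell(y)=\ell(x)+\sum_{i=1}^{n-1}L_i+n+\sigma_n,$$
where $\Delta\ge0$ depends only on $h$ and $x$. If $h$ is closed, then $\Delta\le2^{n+1}$, and $y$ is defined whenever all the $L_i$ are positive.
\end{lemma}

\begin{proof}
The formula for $\ell(y)$ is clear. For the sum, extend the definition of $T_d$ by allowing $\ell(v)=1$ and cuts equal to $1$; then \eqref{eq:double} still holds. The second term of $x$ has its cut at the first term of $x$, so no $T_d$ can insert a term before the first term of $x$. Hence, with the extended definition, whether $y$ is defined does not depend on $L$. It also follows that the block $1^{L_i}$ becomes a block of terms equal to $2^{\sigma_i}$ in $y$.

Increasing $L_i$ by one adds a term to this block. The only terms whose defining sums gain a summand are those inserted by the operations $T_d$ among $X_1,\dots,X_i$, and their depths form the set $D_i$. Each of them is covered by all later terms, so the one of depth $d$ has weight $2^d$. Thus $|y|$ increases by $\pi_i$. At $L=0$, \eqref{eq:double} gives $|y|\ge2^n|x|$, so $\Delta\ge0$.

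If $h$ is closed, each $T_d$ inserts its term after all the terms of $x$. The terms that follow it were inserted earlier. Their cuts lie at or before the first term of $x$, and they are at least $2$ if the $L_i$ are positive. So $y$ is then defined in the original sense. At $L=0$, the part of $y$ before the $n-\sigma_n$ inserted terms has sum less than $2^{\sigma_n}(|x|+2)$, and \eqref{eq:top} gives $|y|\le2^n(|x|+2)$.
\end{proof}

\section{Bounds on the exceptional words}\label{sec:exceptional}

For $0\le s\le t$, call $e^{-t|x|+s\ell(x)}$ the {\em $(t,s)$-mass} of a word $x$, or simply its mass. Let $R(t,s)$ be the total mass of the reduced words, and for $s<t$ let $\Gamma(t,s)$ be the total mass of all words. These are finite by Lemma~\ref{lem:words}, and $R(t,t)=\sum_gA_ge^{-tg}$. Considering the words $1^Ly$ and $(1,1,2x_1,\dots,2x_n)$ gives
\begin{equation}\label{eq:RG}
R(t,s)=(1-e^{s-t})\Gamma(t,s)\le t\,\Gamma(t,s),\qquad R(t,s)\ge e^{-2t}\,\Gamma(2t,s),
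\end{equation}
where the second inequality is also valid for $s=t$. Therefore, for $s<t\le1$,
\begin{equation}\label{eq:two}
\Gamma(2t,s)\le8t\,\Gamma(t,s).
\end{equation}
The function $\ln\Gamma(t,s)$ is convex in $t$. Comparing its slopes on $[t,5t/4]$ and $[5t/4,5t/2]$, we obtain from~\eqref{eq:two} that
\begin{equation}\label{eq:gain}
\Gamma(5t/4,s)\le(10t)^{1/5}\,\Gamma(t,s).
\end{equation}

\subsection{One step}

Put $M=k^{2/3}$. A reduced word is {\em regular} (for $t$) if it has the form $Ex$ or $T_dx$ with $d<M$, and {\em irregular} otherwise.

\begin{lemma}\label{lem:irregular}
Let $0\le s\le t$.
\begin{enumerate}
\item The irregular words have total mass $O(t^{1/7}R(t,s))$.
\item Those with any prescribed genus, or with any prescribed conductor, have total mass $O(t^{9/8}R(t,s))$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:RG}, it is enough to prove the bounds with $G=\Gamma(2t,s)$ in place of $R(t,s)$. Iterating~\eqref{eq:two} gives $G\ge2^{k^2/2-O(k)}$. By Lemma~\ref{lem:words}(b) and (c), the reduced words with sum greater than $k^3/t$ have total mass $O(1)$. We discard them, as well as the word $(1)$.

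Let $y$ be one of the remaining irregular words, and let $j\ge3$ be its last position with cut $1$. Put $v=(y_1,\dots,y_{j-1})$, so that $y_j=|v|\ge2$. Let $u$ be the word of length $\ell(y)-j+1$ whose $i$th cut is $\max\{1,\kappa(i+j-1)-j+1\}$. Call a position $i\ge2$ of $u$ {\em marked} if $\kappa(i+j-1)<j$. Then $y$ is determined by $v$, $u$, the marked positions, and their cuts in $v$. We have
\begin{equation}\label{eq:product}
|y|=|v|(1+|u|)+\sum_{i\text{ marked}}w_ir_i,
\end{equation}
where $w_i$ is the weight in $u$, and $r_i$ is the sum of the terms of $v$ covered by $y_{i+j-1}$.

Let $m$ be the number of marked positions. A term with cut $1$ doubles the running sum, so $u$ has at most $\lg|u|\le2k$ such terms, and the marked ones are among them. Put $\alpha=\lg|v|$ and $\beta=\lg|u|-m\ge0$. By~\eqref{eq:product}, $\alpha+\beta+m\le k+3\lg k$.

For given $m$ and $b=O(k)$, the number of marked words $u$ with $\beta\le b$ is at most
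\begin{equation}\label{eq:marked}
V(b+1)\,2^{mb+O((m+b+1)\lg k)}.
\end{equation}
To see this, delete the marked terms in positions at least $3$, from right to left, as in Lemma~\ref{lem:words}(a). This leaves a word $u'$ with $|u'|\le2^{b+1}$. Given $u'$, there are at most $(2^{b+1}+m)^m$ choices for the marked positions, and then at most $m+1$ choices for the cut of each surviving term. There is only one choice unless that term covers more than one term in $u'$ or directly follows a deleted term. At most $\gamma(b+1)+m$ terms are of these two kinds, which proves~\eqref{eq:marked}.

\smallskip
{\bf Case 1:} $m\ge M$ or $\min\{\alpha,\beta\}\ge M$. Fix $m$, $\lceil\alpha\rceil$ and $\lceil\beta\rceil$, in one of $O(k^3)$ ways, and let $p\ge q$ be the last two numbers in order of size. By~\eqref{eq:marked}, the number of words $y$ is at most
$$V(p+1)\,V(q+1)\,2^{(p+q)m+O(k\lg k)}.$$
In this case $p+1\le k-1$, so iterating~\eqref{eq:two} yields
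$$V(p+1)\le e\,\Gamma(2^{-p-1},0)\le2^{-(k^2-p^2)/2+O(k)}\,G.$$
We bound $V(q+1)$ by Lemma~\ref{lem:words}(b) and use $k\ge p+q+m-O(\lg k)$. The number of words is then at most
$$2^{\gamma q^2-pq-q^2/2-m^2/2+O(k\lg k)}\,G\le2^{-M^2/20+O(k\lg k)}\,G,$$
because $p\ge q$ and $\gamma<1.45$. Each has mass at most $1$, so this case is negligible for both (a) and (b).

\smallskip
The next two cases use a common estimate. Suppose that a class of words $y$ is split into groups indexed by $0\le i\le M$. Suppose that in group $i$, each $y$ is determined by a word $x$ and by auxiliary data taking $2^{O((i+1)M\lg k)}$ values, and that
\begin{equation}\label{eq:encode}
|y|\ge2(5/4)^{i+1}|x|,\qquad\ell(y)\le\ell(x)+4^M.
\end{equation}
Put $t_i=2(5/4)^{i+1}t=t^{1-o(1)}$. The mass of $y$ is at most twice the $(t_i,s)$-mass of $x$, and \eqref{eq:gain} gives $\Gamma(t_i,s)\le t^{(i+1)/6}G$. Since $M\lg k=o(k)$, the class has mass at most $t^{1/6-o(1)}G$.

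Write $x=1^Lx^*$ with $x^*$ reduced. Suppose also that, for fixed $x^*$ and fixed auxiliary data, the genus and the conductor of $y$ increase strictly with $L\ge1$. Prescribing either of them leaves at most two values of $L$. We can then replace $\Gamma(t_i,s)$ by $2R(t_i,s)\le2t_i\Gamma(t_i,s)$, and the bound becomes $t^{7/6-o(1)}G$.

\smallskip
{\bf Case 2:} $m<M$ and $\beta<M$. Some position $i\ge2$ of $u$ is unmarked, since otherwise $y$ would be in the image of $T_m$. The term before the first such position is at least half of the running sum, so this position multiplies the running sum by at least $3/2$. Hence $2^\beta\ge3/2$.

Let $x$ consist of $v$ followed by $m$ terms with the same cuts in $v$ as the marked ones. A marked term followed by $d$ other marked terms has weight at least $2^d$ in $u$. So \eqref{eq:top} and~\eqref{eq:product} give
$$|y|\ge|x|+|u||v|\ge(1+2^\beta)|x|.$$
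Place $y$ in group $i$ if $3\cdot2^{i-1}\le2^\beta<3\cdot2^i$, and take the marked word $u$ as auxiliary data, counted by~\eqref{eq:marked}. Then \eqref{eq:encode} holds. Increasing $L$ increases $y_j$ and decreases no term of $y$, so both estimates apply.

\smallskip
{\bf Case 3:} $m<M$, $\alpha<M$, and either $|v|\ge3$ or position $2$ is marked. Take $x=u$. If $|v|\ge3$, place $y$ in group $i$ where $3\cdot2^i\le|v|<3\cdot2^{i+1}$. If $|v|=2$, place it in group $0$. In the latter situation $w_1\le2w_2$, because every term after the second that covers the first also covers the second, and so $|y|\ge2|u|+w_2\ge\frac52|u|$. Thus \eqref{eq:encode} holds.

The auxiliary data are $v$, the ranks of the marked positions among the positions of $u$ with cut $1$, and their cuts in $v$. For $L\ge1$, only position $2$ can be marked, and increasing $L$ adds a copy of $y_{j+1}\ge2$ to $y$. Again both estimates apply.

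\smallskip
{\bf Case 4:} $m<M$, $v=(1,1)$, and position $2$ is not marked. If $m=0$, then $y$ is $Eu$ or $T_0(1,1)$, which is regular. So $m\ge1$ and $u$ is reduced. Given $u$, the marks can be chosen in $t^{-o(1)}$ ways, and all their cuts in $v$ equal $2$. As $|y|\ge2|u|$, the total mass is at most $t^{-o(1)}R(2t,s)\le t^{1-o(1)}G$. This completes the proof of (a).

It remains to prove (b) in Case 4. By (a), the words for which $u$ is irregular for $2t$ have mass at most $t^{1/7-o(1)}R(2t,s)\le t^{8/7-o(1)}G$. Otherwise $u=X1^Lx^*$, where $x^*$ is reduced and $X$ is one of $O(M)$ operations. For $L\ge1$, only one position $i\ge3$ of $u$ has cut $1$, so it is the only marked one. Increasing $L$ then adds a term greater than $1$ to $y$ and decreases no term. Thus at most two values of $L$ give the prescribed genus or conductor. Since $|y|\ge4|1^Lx^*|$ and $\ell(y)\le\ell(1^Lx^*)+4$, these words have mass at most $t^{-o(1)}R(4t,s)\le t^{2-o(1)}G$.
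\end{proof}

\subsection{Many steps}

Put $N=\lfloor k/100\rfloor$ and $B_n=\prod_{i=1}^{n-1}(2^it)^{-1}$. Let $h$ be a pattern of length $1\le n\le2N$ which is closed, or whose operations $T_d$ all have $d<M$. Then $\pi_i\le t^{-1/10}$ for all $i$. Let $\FF$ be a set of words of length at least $2$, and write $\Gamma_\FF$ for the corresponding part of $\Gamma$. Using Lemma~\ref{lem:linear} and summing a geometric series for each $L_i$, we see that the words $y(h,L,x)$ with $x\in\FF$ have total mass at most
\begin{equation}\label{eq:mass}
\big(1+O(t^{1/2})\big)\,\Gamma_\FF(2^nt,s)\prod_{i=1}^{n-1}\frac1{t\pi_i-s}.
\end{equation}
If $h$ is closed, then \eqref{eq:mass} is also a lower bound. The product equals $B_nW(h_1,\dots,h_{n-1})$ for $s=0$. For $s\le t$ it is larger by a factor of at most $\prod_{i\ge1}(1-2^{-i})^{-1}<4$. The word $(1)$ contributes a proportion $O(t)$ of $\Gamma(2^nt,s)$, so summing over closed patterns gives
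\begin{equation}\label{eq:lower}
C^nB_n\,\Gamma(2^nt,s)=O(R(t,s))\qquad(1\le n\le2N).
\end{equation}

Let $\HH_1$ be the set of primitive patterns of length at most $2N$. Let $\HH_2$ be the set of closed non-primitive patterns whose length $n$ lies in $[N,2N]$ and which have no renewal in $[N,n-1]$. In neither set is one pattern a prefix of another. So within each set, distinct triples $(h,L,x)$ give distinct words.

\begin{prop}\label{prop:exceptional}
Let $0\le s\le t$, and let $\HH$ be $\HH_1$ or $\HH_2$. The reduced words that are not of the form $y(h,L,x)$ with $h\in\HH$ have total mass $O(t^\delta R(t,s))$. Those among them with any prescribed genus, or with any prescribed conductor, have total mass $O(t^{1+\delta}R(t,s))$.
\end{prop}

\begin{proof}
Starting from a reduced word $y$, undo an operation and pass to the reduced part, and repeat this as long as the current word is regular. The process succeeds when the pattern read so far lies in $\HH$. It fails if before that it meets an irregular word or completes $2N$ steps. It is enough to bound the mass of the words for which it fails.

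Irregular $y$ are covered by Lemma~\ref{lem:irregular}. Suppose that an irregular word is met after $n\ge1$ steps. This word is also irregular for $2^nt$, so we can apply~\eqref{eq:mass} with $\Gamma_\FF(2^nt,s)=O((2^nt)^{1/7})\,\Gamma(2^nt,s)$. The sum of $W$ over all patterns of length $n-1$ is $\sum_rZ_rY_{n-1-r}=O(C^n)$, and there are $O(M)$ choices for the $n$th operation. By~\eqref{eq:lower}, these words have mass $O(M(2^nt)^{1/7}R(t,s))$. The sum over $n\le2N$ is $O(t^{1/8}R(t,s))$.

Suppose instead that $2N$ steps are completed without success. Then one of the factors of $(h_1,\dots,h_{2N-1})$ has length at least $N-1$. Summing over the position and the length of this factor, Lemma~\ref{lem:C} shows that the sum of $W$ over such patterns is $O(NC^{2N}(24/25)^N)$. By~\eqref{eq:mass} and~\eqref{eq:lower}, these words have mass $O(MN(24/25)^NR(t,s))$. Altogether, the failing words have mass $O(t^{2\delta}R(t,s))$ if $\delta$ is small enough.

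Now prescribe the genus or the conductor. By Lemma~\ref{lem:irregular}(b), we need only consider regular failing words $y=Xx$. The process also fails for every word $X1^rx$. By~\eqref{eq:double}, for $0\le r\le1/(2^{M+1}t)$ the mass of this word is at least $1/e$ times that of $y$. Its genus and conductor increase strictly with $r$, so distinct pairs $(y,r)$ give distinct words. Hence the words $y$ under consideration carry a proportion at most $e2^{M+1}t=t^{1-o(1)}$ of the mass of all failing words.
\end{proof}

\section{Asymptotic formulas}\label{sec:asym}

\subsection{Counting by genus}

Write $\Gamma(t)=\Gamma(t,0)$ and $\Phi(t)=2^{k(k+1)/2}C^k$. Then $\Phi(2t)=t\,\Phi(t)/C$, and so
\begin{equation}\label{eq:Phi}
B_n\Phi(2^nt)=t\,C^{-n}\Phi(t).
\end{equation}

\begin{lemma}\label{lem:laplace}
There is a positive continuous function $P$ of period $1$ such that $\Gamma(t)\sim P(k)\Phi(t)$ as $t\to0$. Moreover, $R(t,t)=O(t\,\Phi(t))$.
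\end{lemma}

\begin{proof}
Put $\rho(k)=\Gamma(t)/\Phi(t)$, a positive continuous function of $k\ge0$, and let $q_n=F_nC^{-n}$. Apply Proposition~\ref{prop:exceptional} with $\HH_1$ and $s=0$. Together with \eqref{eq:RG}, \eqref{eq:mass} and~\eqref{eq:Phi}, it gives
$$\rho(k)=\big(1+O(2^{-\delta k})\big)\sum_{n=1}^{2N}q_n\,\rho(k-n).$$
Since $\sum_{n\le2N}q_n=1-O(2^{-\delta k})$, induction on $\lfloor k\rfloor$ shows that $\rho$ lies between two positive constants. It follows that
$$\eta(k):=\rho(k)-\sum_{1\le n\le k}q_n\,\rho(k-n)=O(2^{-\delta k}).$$
Solving for $\rho$ gives $\rho(k)=\sum_{0\le n\le k}Z_nC^{-n}\eta(k-n)$. As $Z_nC^{-n}$ converges, the functions $\rho(k+i)$ converge uniformly on $0\le k\le2$ when the integer $i$ tends to infinity. Their limit defines $P$.

The formula just proved implies that
\begin{equation}\label{eq:stable}
\Gamma\big((2^n+O(1))t\big)\sim\Gamma(2^nt)\qquad\text{uniformly for }N\le n\le2N.
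\end{equation}
Now use Proposition~\ref{prop:exceptional} with $\HH_2$ and $s=t$. Since $\Gamma(2^nt,t)\le\Gamma((2^n-1)t)$, equations \eqref{eq:mass}, \eqref{eq:Phi} and~\eqref{eq:stable} give
$$R(t,t)=O(t\,\Phi(t))\sum_{h\in\HH_2}W(h)C^{-n},$$
where $n$ is the length of $h$. To evaluate the sum, form a random infinite pattern $H$ by concatenating independent primitive patterns, each chosen with probability $W(h)C^{-n}$. A closed pattern $h$ is a prefix of $H$ with probability $W(h)C^{-n}$. So the sum is the probability that $H$ has a prefix in $\HH_2$. This tends to $1$, because the lengths of the factors have exponential tails.
\end{proof}

We also need an elementary lattice point count. Write $Q_+=\max\{Q,0\}$.

\begin{lemma}\label{lem:lattice}
Let $a_1,\dots,a_r\le a$ be positive integers, two of which are coprime. For every integer $Q$, the number of solutions of $\sum a_iL_i=Q$ in non-negative integers is
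$$\frac{(Q+O(ra^2))_+^{r-1}}{(r-1)!\,a_1\cdots a_r}.$$
The same holds for solutions in positive integers.
\end{lemma}

\begin{proof}
For $r=2$ and $Q\ge0$, the number of non-negative solutions differs from $Q/(a_1a_2)$ by at most $1$. For a non-decreasing function $f\ge0$ that vanishes near $-\infty$,
$$\frac1{a_r}\int_{-\infty}^Qf\le\sum_{L\ge0}f(Q-a_rL)\le\frac1{a_r}\int_{-\infty}^{Q+a_r}f.$$
This gives the induction step. For positive solutions, replace $Q$ by $Q-\sum a_i$.
\end{proof}

\begin{theorem}\label{thm:genus}
Let $C$ be defined by~\eqref{eq:C}, and let $P$ be as in Lemma~\ref{lem:laplace}. There is a constant $K>0$ such that, as $g\to\infty$,
$$A_g\sim K\,P(k)\left(\frac C2\right)^{k}\frac{2^{k(k-1)/2}\,g^{1/\ln2}}{\sqrt k},\qquad\text{where }k=\lg\frac g{\lg g}.$$
\end{theorem}

\begin{proof}
Take $t=2^{-k}=(\lg g)/g$, so that $tg=k+o(\sqrt k)$. Put
$$J=\frac{t^2e^{tg}P(k)\Phi(t)}{\sqrt{2\pi k}}=\frac{P(k)(C/2)^k\Psi(g)}{\sqrt{2\pi}}.$$
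A reduced word of genus $g$ has $(t,t)$-mass $e^{-tg}$. By Proposition~\ref{prop:exceptional} and Lemma~\ref{lem:laplace}, all but $o(J)$ of these words have the form $y(h,L,x)$ with $h\in\HH_2$.

Fix $h\in\HH_2$ of length $n$, and put $a_i=\pi_i-1\le2^n$. By Lemma~\ref{lem:linear}, the genus of $y(h,L,x)$ is
\begin{equation}\label{eq:stat}
\sum_{i=1}^{n-1}a_iL_i+2^n|x|+O(2^n+|x|),
\end{equation}
where the error term does not depend on $L$. Let $j$ be the first index with $h_j\in\{0,*\}$. Since $h$ is not primitive, $j<n$. If $j=1$, then $a_1=1$. Otherwise $a_j=a_{j-1}+1$ when $h_j=0$, and $a_j=2a_{j-1}+1$ when $h_j=*$. In all cases, two of the $a_i$ are coprime.

Only words $x$ with $2^n|x|\le2g$ can contribute. For these, the error term in~\eqref{eq:stat} and the one in Lemma~\ref{lem:lattice} are both $o(1/t)$. Put $\tau=2^nt$, and let $f_n(\xi)=\xi_+^{n-2}e^{-\xi}/(n-2)!$ be the gamma density with mean and variance $n-1$. For given $x$, the number of vectors $L$ for which $y(h,L,x)$ is defined and has genus $g$ is then
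$$(1+o(1))\,t\,e^{tg-\tau|x|}\,f_n\big(tg-\tau|x|+o(1)\big)\,B_nW(h)\prod_{i=1}^{n-1}\frac{\pi_i}{a_i},$$
uniformly in $h$ and $x$.

To sum over $x$, choose a word at random with probability $e^{-\tau|x|}/\Gamma(\tau)$, and put $\xi=\tau|x|$ and $k'=k-n$. For fixed real $\zeta$, Lemma~\ref{lem:laplace} gives
$$\mathbb E\,e^{\zeta(\xi-k')/\sqrt{k'}}=e^{-\zeta\sqrt{k'}}\,\frac{\Gamma\big(\tau(1-\zeta/\sqrt{k'})\big)}{\Gamma(\tau)}\sim e^{-\zeta\sqrt{k'}}\Big(1-\frac\zeta{\sqrt{k'}}\Big)^{-k'}\longrightarrow e^{\zeta^2/2}.$$
Consider any sequence along which $n/k$ has a limit $\lambda$, necessarily in $[1/100,1/50]$. Then $(\xi-k')/\sqrt k$ converges in law to a centered normal variable of variance $1-\lambda$. By Stirling's formula, $\sqrt k\,f_n(n+z\sqrt k)$ converges uniformly in $z$ to the centered normal density of variance $\lambda$. Since $tg=n+k'+o(\sqrt k)$, it follows that
$$\mathbb E\,f_n(tg-\xi+o(1))\sim\frac1{\sqrt{2\pi k}}$$
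uniformly for $N\le n\le2N$. Using~\eqref{eq:Phi}, we conclude that the pattern $h$ contributes
\begin{equation}\label{eq:contribution}
(1+o(1))\,J\,W(h)C^{-n}\prod_{i=1}^{n-1}\frac{\pi_i}{a_i}
\end{equation}
words of genus $g$.

Finally, let $H$ be the random pattern from the proof of Lemma~\ref{lem:laplace}. Since $\pi_i\ge2^i$, the product $\prod_{i\ge1}\pi_i/a_i$ associated with $H$ converges uniformly to a value in $[1,4]$. Summing~\eqref{eq:contribution} over $\HH_2$ shows that $A_g/J$ tends to the expectation of this product.
\end{proof}

Comparing with~\eqref{eq:binary}, we obtain the following consequence.

\begin{corollary}
Let $\theta=\lg(C/2)$, so that $0.32<\theta<0.59$. Then
$$A_g\asymp\Big(\frac g{\log g}\Big)^{\theta}b_g\qquad\text{and}\qquad\lim_{g\to\infty}\frac{A_{g+1}}{A_g}=1.$$
\end{corollary}

It is observed in~\cite{GHKR} that $A_g$ is increasing for $1\le g\le100$. The error term in Theorem~\ref{thm:genus} is too large to decide whether this persists.

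\subsection{Counting by conductor}

The same constant $C$ governs the oscillation of $A'_c$.

\begin{theorem}\label{thm:conductor}
There is a constant $K'>0$ such that, as $c\to\infty$, with $k=\lg(c/\lg c)$,
$$A'_c\sim K'\,P(k)\,(C/2)^k\,\Psi(c)\cdot\begin{cases}1&\text{if $c$ is odd},\\ C-1&\text{if $c$ is even}.\end{cases}$$
\end{theorem}

In particular, $A'_{c+1}<A'_c$ for every sufficiently large even $c$.

\begin{proof}
Define $t$ and $J$ as in the previous proof, with $c$ in place of $g$. A reduced word of conductor $c$ has $(t,t)$-mass at least $e^{-tc}$. So once more all but $o(J)$ of them come from patterns $h\in\HH_2$. Subtracting the number of ones from $|y|$, we see that the conductor of $y=y(h,L,x)$ has the form~\eqref{eq:stat}, where now $a_i=\pi_i-1$ if $\sigma_i=0$, and $a_i=\pi_i$ otherwise. Let $j<n$ be the first index with $h_j\in\{0,*\}$, and call $h_j$ the {\em type} of $h$.

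For type $0$, we have $a_1=1$ or $a_j=a_{j-1}+1$. The contribution of $h$ is again~\eqref{eq:contribution}.

For type $*$, all the $a_i$ are even, and either $a_1=2$ or $a_j=2a_{j-1}+2$. So two of the numbers $a_i/2$ are coprime. The conductor of $y$ is even as well. Indeed, apply~\eqref{eq:top}, with $v$ the part of $y$ before the terms inserted by the operations $T_d$. The terms of $v$ greater than $1$ have been doubled by $X_j=E$, and the last term of $y$ covers no ones. Thus $h$ contributes nothing when $c$ is odd. When $c$ is even, Lemma~\ref{lem:lattice} applied to the numbers $a_i/2$ shows that it contributes twice~\eqref{eq:contribution}.

Let $K_0$ and $K_*$ be the expectations of $\prod_{i\ge1}\pi_i/a_i$ multiplied by the indicator that $H$ has type $0$ or type $*$, respectively. Both are positive. We have shown that $A'_c\sim K_0J$ for odd $c$, and $A'_c\sim(K_0+2K_*)J$ for even $c$.

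To find the ratio of these constants, let $U(t)=\sum_cA'_ce^{-tc}$. Let $U_0(t)$ be the part of this sum coming from the sequences of Lemma~\ref{lem:arf} whose last term exceeds the sum of the others. These correspond to the reduced words whose last term covers a one. Among the words with a pattern in $\HH_2$, they are exactly those of type $0$. Summing geometric series as in~\eqref{eq:mass}, and using Proposition~\ref{prop:exceptional}, Lemma~\ref{lem:laplace} and~\eqref{eq:stable}, we get
$$U(t)\sim(K_0+K_*)\,t\,P(k)\Phi(t),\qquad U_0(t)\sim K_0\,t\,P(k)\Phi(t).$$
On the other hand, removing the last term of the sequence gives the identity
$$U_0(t)=\frac{U(2t)}{e^t-1}-e^{-t}.$$
Since $\Phi(2t)=t\,\Phi(t)/C$, it follows that $K_0=2(K_0+K_*)/C$. Hence $K_0+2K_*=(C-1)K_0$.
\end{proof}

\end{document}
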